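\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\KP}{\operatorname{KP}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\op}{\mathrm{op}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remar}[thm]{Remark}
\newtheorem{notat}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[The algebraic embedding problem]{The algebraic Kirchberg embedding problem for Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the algebraic analogue of Kirchberg's $\mathcal{O}_2$-embedding theorem fails over every coefficient ring: there is no nonzero ring homomorphism from $L_2\otimes L_2$ to any Leavitt path algebra. This answers a question of Brownlowe and S{\o}rensen, who had excluded unital $*$-embeddings over $\Z$. More generally, $L_2^{\otimes m}$ embeds in $L_2^{\otimes n}$ if and only if $m\leq n$, and the Kumjian--Pask algebra of a finite $k$-graph without sources embeds in no such algebra of smaller rank. We also prove that the centralizer of any element $a$ of a Leavitt path algebra has finite rank over the polynomial ring acting through $a$. As a consequence we determine exactly which tensor products of two Leavitt path algebras embed in a Leavitt path algebra.
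\end{abstract}

\maketitle

\section{Introduction}

In \cite{AT} Abrams and Tomforde asked how closely the ring structure of a Leavitt path algebra is tied to the structure of the corresponding graph $C^*$-algebra. They conjectured that isomorphism and Morita equivalence pass from the ring to the $C^*$-algebra. Ruiz and Tomforde \cite{RT} reduced these conjectures to $C^*$-classification by means of ideal-related $K$-theory, and Eilers, Restorff, Ruiz, and S{\o}rensen \cite{ERRS} proved them for graphs with finitely many vertices.

In the opposite direction, one wants to know which of the theorems behind $C^*$-classification have ring-theoretic counterparts. The classification of purely infinite simple $C^*$-algebras rests on three results of Kirchberg \cite{KP}. Every separable exact $C^*$-algebra embeds in $\mathcal{O}_2$, and every unital Kirchberg algebra $\mathfrak{A}$ satisfies $\mathfrak{A}\otimes\mathcal{O}_2\cong\mathcal{O}_2$ and $\mathfrak{A}\otimes\mathcal{O}_\infty\cong\mathfrak{A}$.

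The two absorption theorems do not survive in algebra. Ara and Corti\~nas \cite{AC} used Hochschild homology to show, among other things, that the Leavitt algebra $L_2$ is not Morita equivalent to $L_2\otimes L_2$. Hochschild homology does not obstruct embeddings, however, and the embedding theorem has been harder to assess. Brownlowe and S{\o}rensen \cite{BS1} proved that the Leavitt path algebra of every countable graph embeds in $L_2$, and they singled out $L_2\otimes L_2$ as the test case for a general theorem. In \cite{BS2} they showed that over $\Z$ there is no unital $*$-embedding of $L_2\otimes L_2$ in $L_2$. Their proof depends on both the involution and the coefficient ring, and it leaves the problem open over fields (see also \cite[\S7.3]{AAS}).

In this article we solve the problem for all coefficient rings, with no assumption about involutions or units. Theorem~\ref{t:main} states that every ring homomorphism from $L_2\otimes L_2$ to a Leavitt path algebra is zero. The obstruction is that any two commuting elements of a Leavitt path algebra over a field are algebraically dependent. This is the case $l=1$ of a bound for algebras graded by $\Z^l$, so the embedding theorem cannot be repaired by replacing $L_2$ with a tensor power or with a Kumjian--Pask algebra. The algebras $L_2^{\otimes n}$ form a strictly increasing hierarchy under embedding, although over the complex numbers all of their $C^*$-completions are isomorphic to $\mathcal{O}_2$.

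The bound on commuting elements says nothing about locally finite tensor factors, such as the algebraic UHF algebras. To treat these we prove a centralizer theorem (Theorem~\ref{t:centralizer}). It implies that a copy of $L_2$ inside a Leavitt path algebra has a finite-dimensional commutant in the corner that it spans. It also yields a complete answer for tensor products: $L_K(E)\otimes L_K(F)$ embeds in a Leavitt path algebra only when it is already stably isomorphic to one (Theorem~\ref{t:tensor}).

Both arguments adapt classical ideas. The first follows Resco \cite{Resco}, who bounded the transcendence degree of the subfields of a division ring by computing global dimension after a transcendental extension of scalars. The second is modelled on Cohn's theorem that eigenrings over free algebras are finite-dimensional \cite[Chapter~5]{Cohn}, and it uses a lemma of Lewin \cite{Lewin} whose relevance to Leavitt path algebras was shown by Ara and Brustenga \cite{AB}. Here the lemma is applied twice, once to the edges and once to the ghost edges. The hierarchy of tensor powers parallels Matte Bon's theorem on embeddings between the Brin--Thompson groups \cite{MB}. We do not decide the algebraic Kirchberg--Phillips question of \cite{ALPS}. What our results show is that the embedding and absorption theorems on which its analytic solution rests are unavailable, even in weakened form.

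Section~\ref{s:prelim} fixes notation. Section~\ref{s:bound} establishes the bound for graded algebras, and Section~\ref{s:embedding} applies it to the embedding problem. The centralizer theorem is proved in Section~\ref{s:centralizers} and is used in Section~\ref{s:tensor} to classify the embeddable tensor products.

\section{Notation and Preliminaries}\label{s:prelim}

Throughout, $K$ is an arbitrary field and unadorned tensor products are taken over $K$. Graphs are countable and nonempty. An \emph{embedding} is an injective algebra homomorphism, and it need not be unital.

\begin{defin}
Let $E=(E^0,E^1,r,s)$ be a graph and let $R$ be a unital commutative ring. The \emph{Leavitt path algebra} $L_R(E)$ is generated over $R$ by pairwise orthogonal idempotents $v\in E^0$ and elements $e,e^*$ for $e\in E^1$, subject to
\begin{itemize}
\item[(1)] $s(e)e=e=er(e)$ and $r(e)e^*=e^*=e^*s(e)$;
\item[(2)] $e^*f=\delta_{e,f}\,r(e)$; and
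\item[(3)] $v=\sum_{s(e)=v}ee^*$ whenever $0<|s^{-1}(v)|<\infty$.
\end{itemize}
We write $L_{2,R}$ for the algebra of the graph with one vertex and two loops, and we put $L_2:=L_{2,K}$. Thus $L_2$ is generated by $x_1,x_2,y_1,y_2$ with
\[
y_ix_j=\delta_{i,j}\qquad\text{and}\qquad x_1y_1+x_2y_2=1 .
\]
\end{defin}

We use the following standard facts; see \cite{AAS}. The ring $L_{2,R}$ is free over $R$ on a set of monomials that does not depend on $R$. The algebra $L_2$ is central simple, and $\mathsf{M}_n(L_2)\cong L_2$ for all $n$. A cycle in $E$ is a transcendental element of $L_K(E)$. If $E$ has no cycles, then $L_K(E)$ is \emph{ultramatricial}, that is, an increasing union of finite products of matrix algebras over $K$.

\begin{thm}[\cite{BS1}]\label{t:BS}
For every graph $E$ and every unital commutative ring $R$, the algebra $L_R(E)$ embeds in $L_{2,R}$.
\end{thm}

\begin{notat}
Let $P:=K\langle x_1,x_2\rangle$ and $P^*:=K\langle y_1,y_2\rangle$. These are free subalgebras of $L_2$. For a word $w=x_{i_1}\cdots x_{i_m}$ we write $|w|:=m$ and $w^*:=y_{i_m}\cdots y_{i_1}$. The elements $uw^*$ span $L_2$, and $\sum_{|w|=m}ww^*=1$ for each $m$.
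\end{notat}

\begin{lemma}\label{l:basic}
The following statements hold.
\begin{itemize}
\item[(1)] For each $a\in L_2$ there is an $m$ such that $aw\in P$ and $w^*a\in P^*$ for all words $w$ with $|w|\geq m$.
\item[(2)] $L_2$ is flat as a left $P$-module.
\item[(3)] As a $P$-$P^*$-bimodule, $L_2$ is the quotient of $P\otimes P^*$ by the sub-bimodule generated by $1\otimes1-x_1\otimes y_1-x_2\otimes y_2$.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), write $a$ as a linear combination of elements $uv^*$, and take $m$ at least as large as every $|u|$ and $|v|$ that occurs.

For (2), note that $L_2$ is the increasing union of the submodules $\sum_{|w|=m}Pw^*$. Each of these is free, because right multiplication by $w$ recovers the coefficient of $w^*$.

For (3), the algebra defined by the relations $y_ix_j=\delta_{i,j}$ alone has the elements $uw^*$ as a basis, so it is isomorphic to $P\otimes P^*$ as a bimodule. In it the element $\rho:=1-x_1y_1-x_2y_2$ satisfies $y_i\rho=0=\rho x_i$. Hence the ideal generated by $\rho$ is spanned by the elements $u\rho w^*$.
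\end{proof}

\begin{defin}
A unital $K$-algebra $A$ is \emph{$\Z^l$-matricial} if it has a grading $A=\bigoplus_{g\in\Z^l}A_g$ such that $A_0$ is ultramatricial and the grading is strong, meaning that $1\in A_gA_{-g}$ for all $g$.
\end{defin}

If $A$ is $\Z^l$-matricial and $A'$ is $\Z^{l'}$-matricial, then $A\otimes A'$ is $\Z^{l+l'}$-matricial. In particular $\mathsf{M}_n(A)$ is $\Z^l$-matricial.

\begin{defin}
Let $\Lambda$ be a $k$-graph with degree map $d$. We say that $\Lambda$ is \emph{finite} if it has finitely many paths of each degree, and that it has \emph{no sources} if every vertex is the range of a path of each degree. For such a $\Lambda$, the \emph{Kumjian--Pask algebra} $\KP_K(\Lambda)$ of \cite{ACaHR} is a unital $\Z^k$-graded algebra spanned by elements $s_\lambda s_{\mu^*}$ of degree $d(\lambda)-d(\mu)$. The vertices give nonzero orthogonal idempotents $p_v$, the map $\lambda\mapsto s_\lambda$ is multiplicative, and for each $n\in\N^k$ we have
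\[
s_{\lambda^*}s_\mu=\delta_{\lambda,\mu}\,p_{s(\lambda)}\ \text{ if } d(\lambda)=d(\mu)=n,
\qquad\quad
1=\sum_{d(\lambda)=n}s_\lambda s_{\lambda^*}.
\]
\end{defin}

\begin{lemma}\label{l:KPmatricial}
If $\Lambda$ is a finite $k$-graph with no sources, then $\KP_K(\Lambda)$ is $\Z^k$-matricial. In particular, $L_2^{\otimes l}$ is $\Z^l$-matricial.
\end{lemma}

\begin{proof}
Put $A:=\KP_K(\Lambda)$. The elements $s_\lambda s_{\mu^*}$ with $d(\lambda)=d(\mu)=n$ span a finite product of matrix algebras, and $A_0$ is the directed union of these subalgebras.

The set of $g$ with $1\in A_gA_{-g}$ is closed under addition, and it contains each standard basis vector $\varepsilon_i$. It remains to see that it contains $-\varepsilon_i$. Let $N$ be the number of vertices. A path $\lambda$ of degree $N\varepsilon_i$ visits some vertex twice, so there is a path $\mu$ of degree $(N+1)\varepsilon_i$ with $s(\mu)=s(\lambda)$. Then
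\[
s_\lambda s_{\lambda^*}=(s_\lambda s_{\mu^*})(s_\mu s_{\lambda^*})\in A_{-\varepsilon_i}A_{\varepsilon_i},
\]
and summing over $\lambda$ finishes the argument. The last statement follows because $L_2$ is the Kumjian--Pask algebra of a $1$-graph.
\end{proof}

\section{A dimension bound for subalgebras}\label{s:bound}

In this section we show that a $\Z^l$-matricial algebra contains no polynomial ring in $l+1$ variables. The proof works just as well for many noncommutative domains, so we give it in that generality. Homological dimension does not usually pass to subalgebras. The point is that here it is bounded uniformly after extending scalars to any division ring.

\begin{lemma}\label{l:flatdim}
Let $A$ be $\Z^l$-matricial and let $D$ be a division $K$-algebra. Then every right module over $R:=D\otimes A$ has flat dimension at most $l$.
\end{lemma}

\begin{proof}
The ring $R$ is strongly graded by $R_g:=D\otimes A_g$. Its degree zero part is an increasing union of semisimple rings, so it is von Neumann regular and all of its modules are flat.

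Let $M$ be a right $R$-module. Make $\widetilde M:=M\otimes K[z_1^{\pm1},\dots,z_l^{\pm1}]$ into a graded $R$-module by setting
\[
(m\otimes z^h)\,r:=mr\otimes z^{h+g}\qquad\text{for } r\in R_g .
\]
Its component of degree zero is $M$. Over a strongly graded ring every graded module is induced from its degree zero component \cite[Theorem~2.8]{Dade}. Thus $\widetilde M\cong M\otimes_{R_0}R$, and $\widetilde M$ is flat.

Multiplication by $z_i$ is an $R$-module endomorphism of $\widetilde M$. The Koszul complex of $z_1-1,\dots,z_l-1$ on $\widetilde M$ is therefore a resolution of $M$ of length $l$ whose terms are finite direct sums of copies of $\widetilde M$.
\end{proof}

\begin{defin}
Let $B$ be a unital $K$-algebra and put $B^e:=B\otimes B^{\op}$. We call $B$ a \emph{duality domain of dimension $m$} if
\begin{itemize}
\item[(1)] $B$ is a left and right Ore domain;
\item[(2)] $B$ has a resolution $0\to C_m\to\dots\to C_0\to B\to0$ by finitely generated projective $B$-bimodules; and
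\item[(3)] the bimodule $\omega:=\Ext^m_{B^e}(B,B^e)$ is invertible.
\end{itemize}
\end{defin}

\begin{remar}\label{r:examples}
The polynomial ring $K[t_1,\dots,t_m]$ is a duality domain of dimension $m$. For (2) take the Koszul complex of the elements $t_i\otimes1-1\otimes t_i$, which gives $\omega\cong B$. The analogous complexes show that the quantum plane and the first Weyl algebra are duality domains of dimension $2$, and that the enveloping algebra of an $m$-dimensional Lie algebra is one of dimension $m$. In these cases $\omega$ is $B$ twisted by an automorphism.
\end{remar}

\begin{thm}\label{t:bound}
If a duality domain of dimension $m$ embeds in a $\Z^l$-matricial algebra, then $m\leq l$.
\end{thm}

\begin{proof}
Regard the duality domain $B$ as a subalgebra of the $\Z^l$-matricial algebra $A$, and let $p\in A$ be the unit of $B$. Let $D$ be the division ring of fractions of $B$. It is flat as a left and as a right $B$-module. Put $R:=D^{\op}\otimes A$, so that right $R$-modules are the same as $D$-$A$-bimodules.

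For a $B$-bimodule $C$ define the right $R$-module
\[
\Phi(C):=D\otimes_BC\otimes_BpA .
\]
We have $\Phi(B\otimes B)=D\otimes pA$, which is a direct summand of $R$. Hence $\Phi(C)$ is finitely generated and projective whenever $C$ is. For such $C$ there is a natural isomorphism
\begin{equation}\label{e:dual}
\Hom_R(\Phi(C),R)\cong Ap\otimes_B\Hom_{B^e}(C,B^e)\otimes_BD ,
\end{equation}
as one checks on the free bimodule $B\otimes B$.

The resolution $C_\bullet\to B$ consists of projective right $B$-modules, so it splits as a complex of right modules. It therefore stays exact after applying $-\otimes_BpA$, and it stays exact after applying $D\otimes_B-$ because $D$ is flat. Thus
\[
0\to\Phi(C_m)\xrightarrow{\ \partial\ }\Phi(C_{m-1})\to\dots\to\Phi(C_0)\to D\otimes_BpA\to0
\]
is a resolution by finitely generated projective $R$-modules.

Suppose that $m>l$. By Lemma~\ref{l:flatdim} the cokernel of $\partial$ is flat. It is also finitely presented, so it is projective and $\partial$ is a split injection. Consequently $\Hom_R(\partial,R)$ is surjective. By \eqref{e:dual} and the right exactness of tensor products, this says that
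\begin{equation}\label{e:zero}
Ap\otimes_B\omega\otimes_BD=0 .
\end{equation}

On the other hand, $\omega$ is invertible, so it is nonzero and projective on each side. It follows that $\omega\otimes_BD\neq0$ and that the functor $-\otimes_B\omega\otimes_BD$ is exact. Applying this functor to the inclusion $B\subseteq Ap$ of right $B$-modules embeds $\omega\otimes_BD$ in the module \eqref{e:zero}. This is a contradiction.
\end{proof}

\begin{corol}\label{c:commuting}
Any $l+1$ pairwise commuting elements of a $\Z^l$-matricial algebra are algebraically dependent over $K$. In particular, for every graph $E$, any two commuting elements of $L_K(E)$ are algebraically dependent.
\end{corol}

\begin{proof}
The first statement is Theorem~\ref{t:bound} for the polynomial ring. The second follows from it by Theorem~\ref{t:BS} and Lemma~\ref{l:KPmatricial}. (Multiplying a relation by one of the variables removes its constant term, so no unit is needed.)
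\end{proof}

\section{The embedding problem}\label{s:embedding}

In this section we answer the question of Brownlowe and S{\o}rensen. We then show that the bound of Theorem~\ref{t:bound} is sharp and that it recovers the rank of a higher-rank graph from its algebra.

\begin{thm}\label{t:main}
Let $R$ and $S$ be unital commutative rings and let $E$ be a graph. Then every ring homomorphism
\[
L_{2,S}\otimes_SL_{2,S}\longrightarrow L_R(E)
\]
is zero. In particular, there is no field over which $L_2\otimes L_2$ embeds in $L_2$.
\end{thm}

\begin{proof}
Suppose that a nonzero homomorphism exists. We precompose it with the unital map from $L_{2,\Z}\otimes_\Z L_{2,\Z}$ and postcompose it with the embedding of Theorem~\ref{t:BS}. This gives a ring homomorphism $\phi:L_{2,\Z}\otimes_\Z L_{2,\Z}\to L_{2,R}$ with $p:=\phi(1)\neq0$.

Let $\mathfrak{a}$ be the ideal of $R$ generated by the coefficients of $p$ in the monomial basis. It is finitely generated and nonzero, and $\mathfrak{a}=\mathfrak{a}^2$ because $p=p^2$. Thus $\mathfrak{a}$ is not nilpotent, and some prime ideal of $R$ does not contain it. Let $K$ be the residue field at this prime.

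The image of $p$ in $L_{2,K}$ is nonzero, so $\phi$ induces a nonzero $K$-algebra homomorphism $L_2\otimes L_2\to L_2$. Since $L_2$ is central simple, $L_2\otimes L_2$ is simple and this homomorphism is injective. But $x_1\otimes1$ and $1\otimes x_1$ commute and are algebraically independent, which contradicts Corollary~\ref{c:commuting}.
\end{proof}

\begin{thm}\label{t:powers}
Let $E_1,\dots,E_m$ be graphs, each of which contains a cycle. Then $L_K(E_1)\otimes\dots\otimes L_K(E_m)$ embeds in $L_2^{\otimes n}$ if and only if $m\leq n$.
\end{thm}

\begin{proof}
If $m\leq n$, tensor together the embeddings of Theorem~\ref{t:BS}. Conversely, a cycle in $E_i$ and its base point generate a copy of $K[t]$ in $L_K(E_i)$. Hence the tensor product contains a polynomial ring in $m$ variables, and Theorem~\ref{t:bound} gives $m\leq n$.
\end{proof}

\begin{thm}\label{t:KP}
Let $\Lambda$ be a finite $k$-graph and let $\Gamma$ be a finite $l$-graph, both with no sources. If $\KP_K(\Lambda)$ embeds in $\mathsf{M}_n(\KP_K(\Gamma))$ for some $n$, then $k\leq l$. In particular, if the two algebras are Morita equivalent as $K$-algebras, then $k=l$.
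\end{thm}

\begin{proof}
For $1\leq i\leq k$ put $a_i:=\sum_{d(\lambda)=\varepsilon_i}s_\lambda$. By the factorization property of $\Lambda$, these elements commute and
\[
a_1^{n_1}\cdots a_k^{n_k}=\sum_{d(\lambda)=(n_1,\dots,n_k)}s_\lambda .
\]
The sum is nonempty because $\Lambda$ has no sources. It is nonzero because multiplying it on the left by $s_{\mu^*}$, for a path $\mu$ of that degree, gives $p_{s(\mu)}$. Distinct monomials in the $a_i$ have distinct degrees, so the $a_i$ are algebraically independent. Lemma~\ref{l:KPmatricial} and Theorem~\ref{t:bound} now give $k\leq l$.

If the algebras are Morita equivalent, then each is a corner of a matrix algebra over the other, and so $k=l$.
\end{proof}

\begin{corol}\label{c:list}
None of the following algebras embeds in a Leavitt path algebra over $K$:
\begin{itemize}
\item the polynomial ring $K[t_1,t_2]$ or a quantum plane;
\item the first Weyl algebra;
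\item the enveloping algebra of a finite-dimensional Lie algebra of dimension at least $2$;
\item the group algebra of a group containing $\Z^2$;
\item the Kumjian--Pask algebra of a finite $k$-graph with no sources, when $k\geq2$.
\end{itemize}
\end{corol}

\begin{proof}
By Remark~\ref{r:examples} and the proof of Theorem~\ref{t:KP}, each of these contains a duality domain of dimension at least $2$. Apply Theorems~\ref{t:BS} and~\ref{t:bound}.
\end{proof}

For commutative algebras, dimension is the only obstruction.

\begin{thm}\label{t:commutative}
A finitely generated unital commutative $K$-algebra $B$ embeds in $L_2^{\otimes n}$, for $n\geq1$, if and only if its Krull dimension is at most $n$.
\end{thm}

\begin{proof}
Necessity follows from Noether normalization and Theorem~\ref{t:bound}.

For sufficiency, recall that $L_2^{\otimes n}$ is isomorphic to all of its matrix algebras. It therefore contains a copy of any finite product of copies of itself. By primary decomposition we may assume that the zero ideal of $B$ is primary.

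Let $S\subseteq B$ be a Noether normalization, so that $S$ is a polynomial ring in $d\leq n$ variables. Every zero divisor of $B$ is nilpotent, so $B$ is a torsion-free $S$-module. Choose $0\neq f\in S$ such that $B[1/f]$ is free over $S[1/f]$. Then $B$ embeds in a matrix algebra over $S[1/f]$.

The ring $S[1/f]$ is a finitely generated regular domain of dimension $d$, so it is a finitely generated projective module over a Noether normalization $S'$ of its own. Hence it embeds in a matrix algebra over $S'$. Finally, $S'$ embeds in $K[x_1]^{\otimes n}\subseteq L_2^{\otimes n}$.
\end{proof}

\section{Centralizers in Leavitt path algebras}\label{s:centralizers}

Corollary~\ref{c:commuting} says that each element commuting with $a$ is algebraic over $K[a]$. In this section we prove that the entire centralizer has finite rank. We begin with Lewin's lemma, and we include its short proof.

\begin{lemma}[\cite{Lewin}]\label{l:lewin}
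Let $F$ be a field and let $N$ be a finitely presented right module over the free algebra $F\langle z_1,z_2\rangle$. Then $N$ has a finitely generated free submodule of finite codimension over $F$.
\end{lemma}

\begin{proof}
Write $N=G/I$, where $G$ is finitely generated and free, and filter $G$ by word length. Choose $n\geq1$ so that $I$ is generated by $I\cap G_{\leq n}$. Put $V:=G_{\leq n}/(I\cap G_{\leq n})$, and let $V_0\subseteq V$ be the image of $G_{\leq n-1}$.

Right multiplication by $z_i$ induces a linear map $\zeta_i:V_0\to V$. The module $N$ is generated by $V$, and the relations $vz_i=\zeta_i(v)$ for $v\in V_0$ are defining relations.

Choose a complement $V_1$ of $V_0$ in $V$, and let $J$ be the ideal generated by $z_1$ and $z_2$. Make $V\oplus(V_1\otimes_FJ)$ into a module by letting $z_i$ act as $\zeta_i$ on $V_0$, as $v\mapsto v\otimes z_i$ on $V_1$, and by right multiplication on $V_1\otimes_FJ$. This module has the universal property of the presentation above, so it is isomorphic to $N$. Its submodule $V_1\otimes_FJ$ is free of rank $2\dim V_1$ and has codimension $\dim V$.
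\end{proof}

\begin{lemma}\label{l:eigen}
Let $X\subseteq Y$ be $K$-vector spaces and let $\alpha:X\to Y$ be linear. Then the map $t-\alpha:K(t)\otimes X\to K(t)\otimes Y$ is injective.
\end{lemma}

\begin{proof}
After clearing denominators, a nonzero element of the domain is a polynomial in $t$ of some degree $d$ with leading coefficient $u\neq0$. Its image has coefficient $u$ in degree $d+1$.
\end{proof}

\begin{thm}\label{t:centralizer}
Let $E$ be a graph, let $a\in L_K(E)$, and let $C$ be the centralizer of $a$. Regard $C$ as a $K[t]$-module on which $t$ acts as multiplication by $a$. Then $K(t)\otimes_{K[t]}C$ is finite-dimensional over $K(t)$.
\end{thm}

\begin{proof}
Localization is exact, so by Theorem~\ref{t:BS} we may assume that $a\in L_2$ and that $C$ is its centralizer in $L_2$. Put $F:=K(t)$, and use the subscript $F$ for extension of scalars. Write $L:=L_2$, and choose $m$ for the element $a$ as in Lemma~\ref{l:basic}(1).

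Let $t$ act on $L$ as left multiplication by $a$. The map $\sum c_jt^j\mapsto\sum a^jc_j$ identifies $L[t]/(t-a)L[t]$ with $L$. Localizing, we obtain the right $L_F$-module
\[
W:=L_F/(t-a)L_F\cong F\otimes_{K[t]}L .
\]
For any right $L_F$-module $Y$ put
\[
\mathcal{E}(Y):=\{y\in Y: ya=ty\}.
\]
If $c\in C$, then $(1\otimes c)a=1\otimes ac=t(1\otimes c)$ in $W$. Thus $F\otimes_{K[t]}C\subseteq\mathcal{E}(W)$, and it suffices to prove that $\mathcal{E}(W)$ is finite-dimensional.

\medskip

\noindent\emph{Step 1: Reduction to a module induced from a finite-dimensional one.}
Since $\sum_{|w|=m}ww^*=1$, the right ideal $(t-a)L_F$ is generated by the elements $(t-a)w$ with $|w|=m$. These elements lie in $P_F$. Hence $W\cong N\otimes_{P_F}L_F$, where
\[
N:=P_F\Big/\sum_{|w|=m}(t-a)wP_F .
\]
By Lemma~\ref{l:lewin}, $N$ has a free submodule $N'$ such that $M:=N/N'$ is finite-dimensional. By Lemma~\ref{l:basic}(2) the sequence
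\[
0\to N'\otimes_{P_F}L_F\to W\to S\to0,\qquad S:=M\otimes_{P_F}L_F,
\]
is exact. Its first term is a free $L_F$-module. Lemma~\ref{l:eigen}, applied to right multiplication by $a$ on $L$, shows that $\mathcal{E}$ vanishes on free modules. Therefore $\mathcal{E}(W)$ embeds in $\mathcal{E}(S)$.

\medskip

\noindent\emph{Step 2: The space $\mathcal{E}(S)$ is finite-dimensional.}
By Lemma~\ref{l:basic}(3), the right $P_F^*$-module $S$ is the cokernel of the map
\[
M\otimes_FP_F^*\to M\otimes_FP_F^*,\qquad
v\otimes u\mapsto v\otimes u-\sum_{i=1}^2vx_i\otimes y_iu .
\]
So $S$ is finitely presented over the free algebra $P_F^*$. By a second application of Lemma~\ref{l:lewin}, it has a free $P_F^*$-submodule $\bigoplus_{j=1}^rs_jP_F^*$ of finite codimension.

Let $X\subseteq P^*$ be the $K$-span of the words $w^*$ with $|w|\geq m$. The subspace
\[
S':=\bigoplus_{j=1}^rs_jX_F
\]
still has finite codimension in $S$. For $u\in X$ we have $ua\in P^*$ and $(s_ju)a=s_j(ua)$. Thus on each summand of $S'$, right multiplication by $a$ is obtained by extension of scalars from the $K$-linear map $X\to P^*$, $u\mapsto ua$. Lemma~\ref{l:eigen} gives $\mathcal{E}(S)\cap S'=0$. Consequently
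\[
\dim_F\mathcal{E}(W)\leq\dim_F\mathcal{E}(S)\leq\dim_FS/S'<\infty . \qedhere
\]
\end{proof}

\begin{remar}
For free algebras, Bergman \cite{Bergman} proved that the centralizer of a nonscalar element is a polynomial ring in one variable. No statement of that strength holds in $L_2$, and the passage to $K(t)$ cannot be avoided. For example, the centralizer of the transcendental element $x_1x_1y_1$ contains $x_2L_2y_2\cong L_2$. Theorem~\ref{t:centralizer} shows that, modulo its $K[t]$-torsion ideal, a centralizer in $L_2$ embeds in a matrix algebra over $K(t)$.
\end{remar}

\begin{corol}\label{c:factor}
Let $A$ be a $K$-algebra containing a transcendental element, and let $B$ be a unital $K$-algebra. If $A\otimes B$ embeds in a Leavitt path algebra over $K$, then $B$ is finite-dimensional.
\end{corol}

\begin{proof}
Let $a\in A$ be transcendental. The map $f(t)\otimes b\mapsto f(a)a\otimes b$ is an injective $K[t]$-module map from $K[t]\otimes B$ to the centralizer of $a\otimes1$. By Theorem~\ref{t:centralizer}, $K(t)\otimes B$ is finite-dimensional over $K(t)$.
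\end{proof}

\begin{corol}\label{c:commutant}
Let $A\subseteq L_K(E)$ be a central simple subalgebra that has a unit $p$ and contains a transcendental element. Then the commutant of $A$ in $pL_K(E)p$ is finite-dimensional.
\end{corol}

\begin{proof}
Let $B$ be the commutant. Since $A$ is central simple, the multiplication map $A\otimes B\to pL_K(E)p$ is injective. Apply Corollary~\ref{c:factor}.
\end{proof}

\begin{remar}
Kirchberg's theorems provide unital copies of $\mathcal{O}_\infty$ inside any unital Kirchberg algebra that nearly commute with a given finite set. Corollary~\ref{c:factor} shows how far the exact algebraic statement is from being true. If $E$ has a cycle and $B$ is any infinite-dimensional unital algebra, then $L_K(E)\otimes B$ does not even embed in a Leavitt path algebra. This applies to $B=L_\infty$ and to $B=\varinjlim\mathsf{M}_{2^n}(K)$.
\end{remar}

\section{Classification of embeddable tensor products}\label{s:tensor}

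In this section we determine which tensor products of two Leavitt path algebras embed in a third. For a nonempty countable set $I$, let $\mathsf{M}_I(A)$ denote the algebra of $I\times I$ matrices over $A$ with finitely many nonzero entries, and put $\mathsf{M}_\infty:=\mathsf{M}_\N$. If $SE$ is the graph obtained from $E$ by attaching an infinite head to each vertex, then $\mathsf{M}_\infty(L_K(E))\cong L_K(SE)$ by \cite[Proposition~9.8]{AT}.

\begin{defin}
A $K$-algebra is \emph{elementary} if it is a countable direct sum of algebras of the form $\mathsf{M}_I(K)$.
\end{defin}

\begin{lemma}\label{l:elementary}
Let $F$ be a graph. If $qL_K(F)q$ is finite-dimensional for every finite sum $q$ of distinct vertices, then $L_K(F)$ is elementary.
\end{lemma}

\begin{proof}
A cycle would give a transcendental element in one of these corners. So $F$ has no cycles, and $L_K(F)$ is ultramatricial. Each corner $qL_K(F)q$ is finite-dimensional, so it is a corner of one of the matricial subalgebras. It is therefore a finite product of matrix algebras over $K$.

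Choose an increasing sequence of such sums $q_n$ that exhausts $F^0$. Each algebra $q_nL_K(F)q_n$ is a corner of the next, so each of its matrix blocks is a corner of a single block of the next, and distinct blocks go to distinct blocks. The union $L_K(F)$ is thus elementary.
\end{proof}

\begin{thm}\label{t:tensor}
Let $E$ and $F$ be graphs and put $A:=L_K(E)\otimes L_K(F)$. The following are equivalent.
\begin{itemize}
\item[(a)] $A$ embeds in $L_2$.
\item[(b)] $A$ embeds in a Leavitt path algebra over $K$.
\item[(c)] $\mathsf{M}_\infty(A)$ is isomorphic to a Leavitt path algebra over $K$.
\item[(d)] Neither graph has a cycle, or one of $L_K(E)$ and $L_K(F)$ is elementary.
\end{itemize}
\end{thm}

\begin{proof}
The equivalence $(a)\Leftrightarrow(b)$ is Theorem~\ref{t:BS}, and $(c)\Rightarrow(b)$ is clear.

For $(b)\Rightarrow(d)$, suppose that one of the graphs, say $E$, has a cycle. Then $L_K(E)$ contains a transcendental element. For each finite sum $q$ of distinct vertices of $F$, the algebra $L_K(E)\otimes qL_K(F)q$ embeds in a Leavitt path algebra. By Corollary~\ref{c:factor}, $qL_K(F)q$ is finite-dimensional. Lemma~\ref{l:elementary} shows that $L_K(F)$ is elementary.

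For $(d)\Rightarrow(c)$, suppose first that $L_K(F)\cong\bigoplus_{j\in J}\mathsf{M}_{I_j}(K)$. Then
\[
\mathsf{M}_\infty(A)\cong\bigoplus_{j\in J}\mathsf{M}_\infty(L_K(E))\cong\bigoplus_{j\in J}L_K(SE),
\]
which is the Leavitt path algebra of a disjoint union of copies of $SE$. The case in which $L_K(E)$ is elementary is symmetric.

Suppose instead that neither graph has a cycle, so that $A$ is ultramatricial. By \cite{Drinen}, every countable dimension group is the ordered $K_0$-group of the algebra of a row-finite graph without cycles. Choose such a graph $G$ for $K_0(A)$. Elliott's classification of ultramatricial algebras \cite{Elliott} then gives
\[
\mathsf{M}_\infty(A)\cong\mathsf{M}_\infty(L_K(G))\cong L_K(SG). \qedhere
\]
\end{proof}

\begin{remar}
For any graphs $E$ and $F$, the $C^*$-algebra $C^*(E)\otimes C^*(F)$ is separable and nuclear, so it embeds in $\mathcal{O}_2$. By Theorem~\ref{t:tensor}, the corresponding algebraic embedding exists only in the cases where the tensor product is, up to stabilization, a Leavitt path algebra already.
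\end{remar}

\end{document}
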